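\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\ts}{\mathsf t}
\newcommand{\bm}{\mathbf m}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Magnetic resonances determine obstacles of revolution]{Magnetic resonances determine obstacles of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the 3D Schr\"odinger operator with constant magnetic field outside a smooth compact obstacle which is invariant under rotations about a field line. We prove that, within this class, the resonances of a single operator determine the obstacle and its boundary condition (Dirichlet, Neumann or Robin), up to translation and reflection. No convexity, analyticity, genericity or non-trapping assumption is made. The same holds for bounded, compactly supported, axisymmetric potentials of definite sign. On each sheet of the Riemann surface, only the resonances in an arbitrarily thin sector at arbitrarily high energy are needed.
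\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger operators with constant magnetic field are very sensitive to compactly supported perturbations. In dimension two, an obstacle or a potential of definite sign splits each Landau level into an infinite cluster of eigenvalues \cite{RW,PR}. In dimension three the Landau levels are thresholds of the continuous spectrum, and the clusters consist of resonances. This was established by Bony, Bruneau and Raikov \cite{BBR1,BBR2} for potentials, and by Bruneau and Sambou \cite{BS} for obstacles. Under a non-degeneracy condition, \cite{BS} shows that the number of resonances $\Lambda_q+k^2$ with $r<|k|<r_0$ is asymptotic to $|\ln r|/\ln|\ln r|$ as $r\searrow0$. This law is the same for every obstacle. It leaves open how much the resonances know about the obstacle that produces them.

Fix $b>0$, write $x=(x_\perp,x_3)\in\R^2\times\R$, and set
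\[
A=\tfrac b2(-x_2,x_1,0),\qquad \nabla^A=\nabla-iA,\qquad P=-(\nabla^A)^2 .
\]
Let $H_0$ be the self-adjoint realization of $P$ in $L^2(\R^3)$. Its transverse part $H_\perp$ has the eigenvalues $\Lambda_j=(2j+1)b$, $j\in\N=\{0,1,\dots\}$, with eigenprojections $p_j$. For $z\notin[b,\infty)$,
\begin{equation}\label{R0}
R_0(z)=(H_0-z)^{-1}=\sum_{j\in\N}p_j\otimes\frac{e^{-\kappa_j|x_3-y_3|}}{2\kappa_j},
\qquad \kappa_j=\sqrt{\Lambda_j-z},\quad \Re\kappa_j>0 .
\end{equation}
We study two kinds of perturbed operators $H$.

\textbf{Exterior problems.} An \emph{obstacle} is the closure $K$ of a non-empty bounded open set with smooth boundary $\Sigma$, such that $\Omega=\R^3\setminus K$ is connected. The Dirichlet operator is defined by the form $\int_\Omega|\nabla^Au|^2$, closed from $C_c^\infty(\Omega)$. The Robin operator with coefficient $\gamma\in C^\infty(\Sigma;\R)$ is defined by the form $\int_\Omega|\nabla^Au|^2+\int_\Sigma\gamma|u|^2$ on $H^1_A(\Omega)=\{u\in L^2:\nabla^Au\in L^2\}$. The Neumann operator is the case $\gamma=0$.

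\textbf{Potentials.} Here $H=H_0+V$, where $V\in L^\infty(\R^3)$ is compactly supported, not zero, and either $V\ge0$ or $V\le0$.

We call $H$ \emph{axisymmetric} if $K$ and $\gamma$, or $V$, are invariant under all rotations about some line parallel to the $x_3$-axis.

Let $\mathcal M$ be the Riemann surface of the family $(\kappa_j)_{j\in\N}$, introduced in \cite{BBR1}. Over $\C\setminus[b,\infty)$ it is a disjoint union of sheets $\mathcal M_J$, indexed by the finite sets $J\subset\N$. On $\mathcal M_J$ the roots $\kappa_j$ with $j\in J$ have changed sign. By \eqref{R0}, $R_0:L^2_{\rm comp}\to H^2_{\rm loc}$ continues holomorphically to $\mathcal M$. The black box parametrix of \cite{SZ} then shows that $R(z)=(H-z)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically to $\mathcal M$, with poles of finite rank (see also \cite{BBR1,BS}). We write $R_0^J(z)$ and $R^J(z)$ for the continuations on $\mathcal M_J$.

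\begin{definition}
The resonances of $H$ on $\mathcal M_J$ are the poles of $R^J$. The multiplicity of a resonance is the rank of the residue. Two operators are \emph{isoresonant} in a set $\mathcal S\subset\C\setminus[b,\infty)$ if, for every $J$, they have the same resonances on $\mathcal M_J$ over $\mathcal S$, with the same multiplicities.
\end{definition}

Our aim is to show that the resonances determine an axisymmetric perturbation completely.

The results are stated and compared with earlier work in Section \ref{s2}. In Section \ref{s3} we identify the resonances with the zeros of Fredholm determinants. Section \ref{s4} deduces the theorems from two propositions. The first is analytic and is proved in Section \ref{s5}. The second is algebraic and is proved in Section \ref{s6}. The Appendix contains the estimates on special functions.

\section{Formulation of the main results}\label{s2}

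Let $\mathcal G$ be the group of maps $x\mapsto(x_\perp,\pm x_3)+v$, $v\in\R^3$. Combined with a gauge transformation, each of them commutes with $H_0$. Hence moving the perturbation by an element of $\mathcal G$ does not change the resonances. Fix $E_0,\theta_0>0$, with $\theta_0<\pi$, and put
\[
\mathcal S=\{z:\ |z|>E_0,\ 0<\arg z<\theta_0\}.
\]

\begin{theorem}\label{th1}
Let $H$ and $H'$ be axisymmetric exterior operators, with obstacles $K$ and $K'$. If they are isoresonant in $\mathcal S$, then $K'=\iota(K)$ for some $\iota\in\mathcal G$. Moreover, either both are Dirichlet operators, or both are Robin operators and $\iota$ can be chosen so that $\gamma'\circ\iota=\gamma$.
\end{theorem}

\begin{theorem}\label{th2}
Let $V,V'$ be non-zero, bounded, compactly supported, axisymmetric potentials, each of definite sign. If $H_0+V$ and $H_0+V'$ are isoresonant in $\mathcal S$, then $V'\circ\iota=V$ for some $\iota\in\mathcal G$.
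\end{theorem}

The obstacles may have several components, handles, and cavities that trap rays. The field is fixed, and no norming constants or scattering amplitudes are given. The ambiguity $\mathcal G$ cannot be reduced. Both operators are assumed axisymmetric: we do not decide whether a non-symmetric obstacle can have the same resonances as a symmetric one.

We know of no earlier uniqueness theorem for the resonances of a 3D Schr\"odinger operator with constant magnetic field. Without a field, the known results are much more restrictive; see the survey \cite{DH2}. Hassell and Zworski \cite{HZ} proved that a ball in $\R^3$ is determined by its Dirichlet resonances among all obstacles, and Christiansen \cite{C2} treated the Neumann condition. Zelditch \cite{Ze} recovered pairs of analytic planar obstacles which are mirror images of each other. Datchev and Hezari \cite{DH1} recovered certain radial potentials from the resonances of a semiclassical family of operators. Christiansen \cite{C3} characterized the zero potential on $\R\times\mathbb S^1$, and Isozaki and Korotyaev \cite{IK} studied warped products, which reduce to one dimension. On the line itself, the resonances do not determine a general non-even potential without further data \cite{Zw,Ko}. In our problem the axial symmetry leaves a non-separable equation in two variables.

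The extra information comes from the infinitely many sheets. The resonances on $\mathcal M_J$ are the zeros of $\det(I-T\sum_{j\in J}\Pi_j)$, where $T$ is a transition operator and the $\Pi_j$ do not depend on the perturbation. There are two difficulties.

First, we have no Hadamard factorization on $\mathcal M$, so the zeros do not directly give the determinants. We use instead that, at high energy, $\Pi_j$ is small and varies slowly with $j$. Interpolating between the sheets, we show that the resonances determine the exponentially large eigenvalues of $TF$, for a continuous family of operators $F$. This step needs no symmetry.

Second, the angular momentum of a resonance is not given, and the operator $T$ has to be recovered from determinants alone. We isolate angular momentum zero by continuing the transverse energy to $b$ and to $-b$. We then solve a principal minor problem with $2\times2$ blocks.

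Several ingredients have known models. Determinants attached to sheets are used for cylinders in \cite{C1}, and continuation in the energy is used to reach closed channels in \cite{IKL}. Our operator $T$ follows the commutator formula for the scattering matrix in \cite{PZ}. The scalar principal minor problem is classical; see \cite{St}. The last step for obstacles is a version of the arguments of \cite{KK,Ki}.

\section{Magnetic resonances and Fredholm determinants}\label{s3}

Let $\B$ be a ball centred at $0$ which contains the perturbations under consideration. We write $\|\cdot\|_1$ for the trace norm on $L^2(\B)$.

\subsection{Auxiliary operators}
For $\Lambda\in\C$, let $\phi_\Lambda(r)$ be the regular solution of
\[
-\phi''-r^{-1}\phi'+\tfrac14b^2r^2\phi=\Lambda\phi,\qquad\phi(0)=1 .
\]
Its magnetic translates
\[
\Phi_\Lambda(x_\perp,y_\perp)=e^{-\frac{ib}2(x_1y_2-x_2y_1)}\,\phi_\Lambda(|x_\perp-y_\perp|)
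\]
solve $(H_\perp-\Lambda)\Phi_\Lambda=0$ in $x_\perp$. The kernel of $p_j$ is $\frac b{2\pi}\Phi_{\Lambda_j}$. Let $F(z,\Lambda)$ be the operator with kernel
\[
2\,\Phi_\Lambda(x_\perp,y_\perp)\cosh\big(\sqrt{\Lambda-z}\,(x_3-y_3)\big).
\]
It is entire in $(z,\Lambda)$, and $(P-z)F=F(P-z)=0$. By \eqref{R0},
\begin{equation}\label{Pi}
R_0^J=R_0-\Pi_J,\qquad \Pi_J(z)=\sum_{j\in J}\frac b{4\pi\kappa_j}F(z,\Lambda_j).
\end{equation}
The following lemma is proved in the Appendix. In it, $J_0$ is the Bessel function.

\begin{lemma}\label{lemF}
\textbf{(i)} If $\Lambda\le0$, then $\phi_\Lambda\ge1$. For $r\geq0$ bounded and $|\alpha|\ge1$,
\[
|\phi_{\alpha^2}(r)|+|\alpha|\,|\phi_{\alpha^2}(r)-J_0(\alpha r)|\le Ce^{r|\Im\alpha|}.
\]

Now let $\Im k\ge1$, $|\alpha|\le|k|/2$ and $F=F(k^2,\alpha^2)$, acting on $L^2(\B)$.

\textbf{(ii)} $\|F\|_1\le C|k|^2e^{L(\Im k+|\Im\alpha|)}$, where $L>0$ depends only on $\B$.

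\textbf{(iii)} If $|\alpha|\ge1$ and $\Im k+|\Im\alpha|$ stays bounded, then $\|F\|\le C/|\alpha|$.

\textbf{(iv)} The kernel of $F$ is entire in $x\in\C^3$. It is $O(e^{C|k|})$ for $y\in\B$ and $x$ in any fixed bounded subset of $\C^3$.
\end{lemma}

\subsection{The transition operator}
Choose a real radial $\chi\in C_c^\infty(\B)$ equal to $1$ near the perturbations, and put $Q=[P,\chi]=-Q^*$. For $z$ in the resolvent sets of $H_0$ and $H$, define
\[
T(z)=Q^*\big(R_0(z)-R(z)\big)Q\quad\text{on }L^2(\B).
\]
Fix $\tau\ge1$ such that the operators under consideration are bounded below by $-\tau^2/4$. For $\Im k\ge\tau$, the distance from $k^2$ to their spectra is at least $c|k|$. So the resolvents at $k^2$ have norm $O(|k|)$ from the dual of the form domain to the form domain. Since $Q$ is of first order,
\begin{equation}\label{Tnorm}
\|T(k^2)\|\le C|k|,\qquad\Im k\ge\tau .
\end{equation}
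By a \emph{free solution} we mean a solution of $(P-z)u=0$ in $\R^3$. For such $u$,
\begin{equation}\label{free}
Qu=(P-z)\chi u,\qquad R_0Qu=\chi u .
\end{equation}

Put $\varepsilon=1$ for the Dirichlet problem and for $V\ge0$. Put $\varepsilon=-1$ for the Robin problem and for $V\le0$.

\begin{lemma}\label{lemT}
Let $z=-\lambda^2$ with $\lambda$ large, and let $u$ be a free solution. Then $\langle Tu,u\rangle$ does not depend on $\chi$. Moreover,
\begin{equation}\label{low}
\varepsilon\langle Tu,u\rangle\ge\tfrac12\int W|u|^2,\qquad W=1_K\ \text{ or }\ W=|V|.
\end{equation}
At fixed $\lambda$, $\varepsilon\langle Tu,u\rangle$ is comparable to $\|u\|^2_{H^1(K)}$ for obstacles, and to $\int|V||u|^2$ for potentials.
\end{lemma}

\begin{proof}
For potentials, let $u,v$ be free solutions at $z$ and $\bar z$. The resolvent identity and \eqref{free} give, for any $z$ in the resolvent sets,
\begin{equation}\label{born}
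\langle Tu,v\rangle=\langle(V-VR(z)V)u,v\rangle .
\end{equation}
The claims follow, because $\|R(-\lambda^2)\|\to0$.

For obstacles, let $q_U(u,v)=\int_U(\nabla^Au\cdot\overline{\nabla^Av}+\lambda^2u\bar v)$, and let $q_U^{\pm\gamma}=q_U\pm\int_\Sigma\gamma u\bar v$. Put $w=(R_0-R)Qu=\chi u-RQu$ in $\Omega$. This is the solution of $(P-z)w=0$ in $H^1_A(\Omega)$ with the same Dirichlet or Robin data as $u$, so it does not depend on $\chi$. We have $\langle Tu,u\rangle=\langle w,Qu\rangle$. By \eqref{free},
\[
\langle Qu,\varphi\rangle=q_\Omega(\chi u,\varphi)+q_K(u,\varphi),\qquad\varphi\in H^1_A(\R^3).
\]

In the Dirichlet case, take $\varphi=w$ in $\Omega$ and $\varphi=u$ in $K$. Since $\chi u-w$ vanishes on $\Sigma$,
\[
\langle Tu,u\rangle=q_K(u,u)+q_\Omega(w,w).
\]
In the Robin case, $q^\gamma_\Omega(\chi u-w,\varphi)=\langle Qu,\varphi\rangle$. Hence $q_\Omega^\gamma(w,\varphi)=-q_K^{-\gamma}(u,\varphi)$, and
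\[
\langle Tu,u\rangle=q_\Omega^\gamma(w,\chi u-w)=-q_K^{-\gamma}(u,u)-q^\gamma_\Omega(w,w).
\]
For large $\lambda$ the trace inequality gives $q_U^{\pm\gamma}\ge\frac12q_U$. In both cases $\|w\|_{H^1_A(\Omega)}\le C_\lambda\|u\|_{H^1(K)}$. This proves the lemma.
\end{proof}

\subsection{Characterisation of the resonances}

\begin{proposition}\label{propD}
In $\Im z>0$, the resonances of $H$ on $\mathcal M_J$ coincide, with multiplicities, with the zeros of
\[
D_J(z)=\det\big(I-T(z)\Pi_J(z)\big).
\]
\end{proposition}

\begin{proof}
Write $\Pi=\Pi_J$ and
\[
Y=1-\chi+RQ,\qquad Z=1-\chi+Q^*R,\qquad Z^J=1-\chi+Q^*R^J .
\]
By \eqref{free} and its transpose, $\Pi Q\Pi=0$, $R_0Q\Pi=\chi\Pi$ and $\Pi Q^*R_0=\Pi\chi$. Hence
\begin{equation}\label{YZ}
\Pi Q^*Y\Pi=\Pi ZQ\Pi=-\Pi T\Pi .
\end{equation}
Let $f\in L^2_{\rm comp}$, $u=R^Jf$ and $h=Z^Jf$. Continuing the identity $(1-\chi)R=R_0Z$ to $\mathcal M_J$ gives $(1-\chi)u=(R_0-\Pi)h$. Thus $u+(1-\chi)\Pi h$ lies in the domain of $H$, and $H-z$ maps it to $f-Q\Pi h$. Therefore
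\[
R^J=R-Y\Pi Z^J .
\]
Applying $\Pi Q^*$ and using \eqref{YZ}, we get $(I-\Pi T)\Pi Z^J=\Pi Z$. Multiplying this on the right by $Q\Pi T$ and using \eqref{YZ} again, we see that $I-\Pi T$ is invertible away from the poles of $R^J$, and that
\begin{equation}\label{two}
(I-\Pi T)^{-1}=I+\Pi T-\Pi Z^JQ\Pi T,\qquad R^J=R-Y(I-\Pi T)^{-1}\Pi Z .
\end{equation}

For an operator function $X(z)$ meromorphic at $z_0$, let $\deg X$ be the dimension of the space of principal parts of $X(z)f(z)$, with $f$ holomorphic. Adding holomorphic functions, or multiplying by them on either side, does not increase $\deg X$. So \eqref{two} gives $\deg R^J=\deg(I-\Pi T)^{-1}$.

By the Gohberg--Sigal factorization \cite{GS}, $I-\Pi T$ is equivalent near $z_0$, through invertible holomorphic factors, to a direct sum of the identity and finitely many scalars $(z-z_0)^{n_i}$. Both $\deg(I-\Pi T)^{-1}$ and the order of the zero of $D_J$ equal $\sum n_i$. On the other hand, the singular Laurent coefficients of $R^J$ satisfy $X_{-l-1}=(H-z_0)X_{-l}=X_{-l}(H-z_0)$ for $l\ge1$. Hence the principal part of $R^Jf$ is determined by its residue, which ranges over $\operatorname{Ran}X_{-1}$. Thus $\deg R^J=\operatorname{rank}X_{-1}$.
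\end{proof}

\section{Proofs of the main results}\label{s4}

Throughout, a prime marks an object associated with $H'$.

\subsection{Auxiliary results}
The first proposition is proved in Section \ref{s5}. It does not assume any symmetry.

\begin{proposition}\label{propA}
Let $H,H'$ be isoresonant in $\mathcal S$. There is $C>0$ with the following property. Let $0<s\le1/8$, $\lambda\ge\tau+1$ and $z=-\lambda^2$. Let
\[
F=\sum_it_iF(z,-s_i^2\lambda^2)
\]
be a finite sum with $0<s_i\le s$ and $\sum|t_i|\le2$. Then $T(z)F$ and $T'(z)F$ have the same eigenvalues of modulus greater than $C\lambda^3e^{2Ls\lambda}$.
\end{proposition}

Next, let $\mathcal U$ be a real vector space with basis $(u_\xi)_{\xi\in\R}$. Call an inner product on $\mathcal U$ \emph{analytic} if $(u_\xi,u_\eta)$ is real-analytic in $(\xi,\eta)\in\R^2$. It defines the finite rank operators
\begin{equation}\label{Axi}
A_\xi v=(v,u_{-\xi})u_\xi+(v,u_\xi)u_{-\xi}.
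\end{equation}
For $\xi\ne0$, the non-zero eigenvalues of $A_\xi$ are $(u_\xi,u_{-\xi})\pm\|u_\xi\|\|u_{-\xi}\|$. One is positive and one is negative. The second proposition is proved in Section \ref{s6}.

\begin{proposition}\label{propB}
Suppose that two analytic inner products on $\mathcal U$ satisfy
\[
\det\Big(I-\sum_{i=1}^3t_iA_{\xi_i}\Big)=\det\Big(I-\sum_{i=1}^3t_iA'_{\xi_i}\Big)
\]
for all real $t_i$ and $\xi_i$. Then there are a sign $\pm$ and a function $g>0$ with $g(\xi)g(-\xi)=1$ such that
\[
(u_\xi,u_\eta)'=g(\xi)g(\eta)\,(u_{\pm\xi},u_{\pm\eta}),\qquad\xi,\eta\in\R .
\]
\end{proposition}

\subsection{Preliminary results}
Let $H,H'$ be axisymmetric and isoresonant in $\mathcal S$. After magnetic translations, both symmetry axes are the $x_3$-axis. Then $T$, $T'$ and $F(z,\Lambda)$ preserve the subspaces $L^2_m\subset L^2(\B)$ of angular momentum $m\in\mathbb Z$. For $\xi,\eta\in\C$ put
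\[
u_\xi(x)=\phi_{z+\xi^2}(|x_\perp|)\,e^{\xi x_3},\qquad F_\xi=F(z,z+\xi^2),\qquad
\ts_z(\xi,\eta)=\varepsilon\int_\B(T(z)u_\xi)\,u_\eta\,dx .
\]
The $u_\xi$ are rotation invariant free solutions. They are real-analytic, and they are linearly independent, as one sees on the axis.

The average of $\Phi_\Lambda(x_\perp,y_\perp)$ over rotations of $y_\perp$ is a radial solution in $x_\perp$. It equals $\phi_\Lambda(|y_\perp|)$ at $x_\perp=0$. Hence $F_\xi$ acts on $L^2_0$ with the kernel $u_\xi(x)u_{-\xi}(y)+u_{-\xi}(x)u_\xi(y)$.

Let $z=-\lambda^2$ with $\lambda$ large. On rotation invariant functions, $H$ and $H_0$ commute with complex conjugation. So, by Lemma \ref{lemT}, $(u_\xi,u_\eta)=\ts_z(\xi,\eta)$ is an analytic inner product on the real span $\mathcal U$ of the $u_\xi$, $\xi\in\R$. On $\mathcal U$ we have $F_\xi T=\varepsilon A_\xi$. Consequently
\begin{equation}\label{p}
p(t_1,t_2,t_3):=\det\Big(I-\sum_it_iTF_{\xi_i}\big|_{L^2_0}\Big)=\det\Big(I-\varepsilon\sum_it_iA_{\xi_i}\Big).
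\end{equation}
This polynomial has degree at most $2$ in each $t_i$.

We also have $\phi_{\pm b}(r)=e^{\mp br^2/4}$. Identifying $x_\perp$ and $y_\perp$ with complex numbers $X$ and $Y$,
\[
\Phi_b=e^{-b(|X|^2+|Y|^2)/4}e^{bX\bar Y/2},\qquad\Phi_{-b}=e^{b(|X|^2+|Y|^2)/4}e^{-b\bar XY/2}.
\]
Therefore
\begin{equation}\label{label}
F(z,b)=0\ \text{ on }L^2_m\text{ for }m<0,\qquad F(z,-b)=0\ \text{ on }L^2_m\text{ for }m>0 .
\end{equation}

\begin{proposition}\label{propC}
We have $\varepsilon=\varepsilon'$. For each sufficiently large $\lambda$ there are $c\in\R$ and a sign $\pm$ such that, with $z=-\lambda^2$,
\begin{equation}\label{tt}
\ts'_z(\xi,\eta)=e^{c(\xi+\eta)}\,\ts_z(\pm\xi,\pm\eta),\qquad\xi,\eta\in\C .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the eigenvalues in $L^2_0$ are large.} There is $d>0$ such that $\inf_{a\in\R}\int_{|x_3-a|>d}W>0$. Fix $s\le1/8$ with $2Ls<d$. Let $\xi$ lie in the interval $\mathcal I=(\lambda\sqrt{1-s^2},\lambda)$, so that $-s^2\lambda^2<z+\xi^2<0$. By \eqref{low} and Lemma \ref{lemF}(i), the moduli of the two non-zero eigenvalues of $A_\xi$ satisfy
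\[
\|u_\xi\|\|u_{-\xi}\|\pm(u_\xi,u_{-\xi})=\tfrac12\min_{a\in\R}\|e^{-a\xi}u_\xi\pm e^{a\xi}u_{-\xi}\|^2
\ge\inf_{a\in\R}\int W\sinh^2\big(\xi(x_3-a)\big)dx\ge e^{d\lambda}
\]
for large $\lambda$. Fix $\lambda>\sqrt b$ so large that this holds and that $e^{d\lambda}$ exceeds the bound in Proposition \ref{propA}.

\emph{Step 2: they belong to $L_0^2$ for $H'$ as well.} For $\mathbf p=(\xi_1,\xi_2,\xi_3,t_2,t_3)$ put
\[
F(\mathbf p)=F_{\xi_1}+t_2F_{\xi_2}+t_3F_{\xi_3}.
\]
When $t_2=t_3=0$ and $\xi_1>0$, the operator $TF(\mathbf p)|_{L_0^2}$ has two simple non-zero eigenvalues. They extend to non-vanishing real-analytic eigenvalues $\mu_\pm(\mathbf p)$ on a connected neighbourhood $\mathcal N\subset\R^5$ of $(0,\infty)^3\times\{(0,0)\}$.

By Step 1 and Proposition \ref{propA}, $\mu_\pm(\mathbf p)$ is an eigenvalue of $T'F(\mathbf p)$ for all $\mathbf p$ in a non-empty open subset of $\mathcal N$. This subset is thus covered by the zero sets of the countably many analytic functions
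\[
\mathbf p\longmapsto\det\big(I-\mu_\pm(\mathbf p)^{-1}T'F(\mathbf p)|_{L^2_m}\big),\qquad m\in\mathbb Z .
\]
So, for each sign, one of these functions vanishes identically on $\mathcal N$. If $m<0$, the function equals $1$ at $t_2=t_3=0$, $\xi_1=\sqrt{\lambda^2+b}$, by \eqref{label}. If $m>0$, it equals $1$ at $t_2=t_3=0$, $\xi_1=\sqrt{\lambda^2-b}$. Hence $m=0$.

\emph{Step 3: $p=p'$.} Let all $\xi_i>0$ and let $t_2,t_3$ be small. The polynomial $t_1\mapsto p(t_1,t_2,t_3)$ has two distinct roots. They satisfy $1/t_1=\mu_\pm(\xi_1,\xi_2,\xi_3,t_2/t_1,t_3/t_1)$. By Step 2 they are also roots of $p'$. So the rational function $p'/p$ does not depend on $t_1$. By symmetry it does not depend on $t_2$ or $t_3$ either, and thus $p'=p$. By continuity and evenness, this holds for all real $\xi_i$.

Taking $\xi_1=0$ and $t_2=t_3=0$ gives $p=1-2\varepsilon t_1\|u_0\|^2$. Hence $\varepsilon=\varepsilon'$.

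\emph{Step 4.} By \eqref{p}, Proposition \ref{propB} applies. For real $\xi,\eta$ it gives
\[
\ts'_z(\xi,\eta)=g(\xi)g(\eta)\,\ts_z(\pm\xi,\pm\eta).
\]
By Lemma \ref{lemF}(i), $\ts_z$ and $\ts_z'$ are entire of exponential type. So $g$ extends meromorphically to $\C$.

For any $\xi\in\C$, Lemma \ref{lemT} gives $\ts_z(\xi,\bar\xi)>0$. Hence $\ts_z(\xi,\eta)\ne0$ for some real $\eta$, and $g$ has no pole. An entire quotient of two functions of exponential type is of exponential type (Lindel\"of's theorem, see \cite{Le}). Since $g(\xi)g(-\xi)=1$, the function $g$ has no zeros. As $g>0$ on $\R$, we conclude that $g(\xi)=e^{c\xi}$ with $c\in\R$.
\end{proof}

The proof of Lemma \ref{lemT} expresses $\ts_z$ without reference to $\chi$ or $\B$. It shows that moving the perturbation by $x_3\mapsto\pm x_3+c$ changes $\ts_z$ into the right side of \eqref{tt}.

\subsection{Proof of Theorem \ref{th1}}
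Fix one large $\lambda$. After moving $K$ by an element of $\mathcal G$, we have $\varepsilon=\varepsilon'$ and $\ts_z=\ts'_z$. By Lemma \ref{lemT},
\begin{equation}\label{equiv}
\|u\|_{H^1(K)}\asymp\|u\|_{H^1(K')},\qquad u\in\mathcal U+i\,\mathcal U .
\end{equation}

We use the following fact.
\begin{quote}
$(*)$ Let $f\in H^{-1}(\R^3)$ be compactly supported and rotation invariant, and let it annihilate $\mathcal U$. Then $R_0(z)f=0$ on the unbounded component of $\R^3\setminus\operatorname{supp}f$.
\end{quote}
Indeed, for large $x_3$, the $j$-th term in the expansion \eqref{R0} of $R_0f$ is
\[
\frac b{4\pi\kappa_j}\,u_{-\kappa_j}(x)\,\langle f,u_{\kappa_j}\rangle=0 .
\]
Since $R_0f$ is real-analytic outside $\operatorname{supp}f$, $(*)$ follows.

Suppose that $K\ne K'$. Let $G$ be the unbounded component of $\R^3\setminus(K\cup K')$. If $\partial G\subset K'$, then $G$ is open and closed in the connected set $\Omega'$, so $G=\Omega'$. Likewise, $\partial G\subset K$ implies $G=\Omega$. Exchanging $K$ and $K'$ if necessary, we therefore find a point $x^0\in\partial G\setminus K'$. It lies on $\Sigma$, and $G$ coincides with $\Omega$ near $x^0$.

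Let $h$ be the distance to the orbit of $x^0$ under the rotations. This function is Lipschitz and rotation invariant, and $h|_\Sigma$ is not differentiable at $x^0$. Let $w\in H^1_A(\R^3)$ equal $h$ in $K$ and solve $(P-z)w=0$ in $\Omega$. Then $f=(P-z)w$ is rotation invariant and supported in $K$, and $|\langle f,u\rangle|\le C\|u\|_{H^1(K)}$.

By \eqref{equiv} and the Hahn--Banach theorem, there is a functional $f'$ on $H^1(K')$ which agrees with $f$ on $\mathcal U$. Averaging over rotations makes $f'$ invariant. By $(*)$, $w=R_0f=R_0f'$ in $G$. But $R_0f'$ is smooth near $x^0$, so $h|_\Sigma$ is smooth near $x^0$. This contradiction shows that $K=K'$.

Since $\varepsilon=\varepsilon'$, the two boundary conditions are of the same type. Suppose they are Robin conditions. Let $w,w'$ be the functions associated with $u=u_0$ in the proof of Lemma \ref{lemT}. We have $R_0Tu_0=(1-\chi)w$, and similarly for $w'$. Applying $(*)$ to $(T-T')u_0$ gives $w=w'$ outside $\B$, hence in $\Omega$. Thus $v=u_0-w$ satisfies both Robin conditions, and $(\gamma-\gamma')v=0$ on $\Sigma$.

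If $\gamma\ne\gamma'$, then $v$ has zero Cauchy data on an open part of $\Sigma$. By unique continuation $v=0$ in $\Omega$. This is impossible, because $w\in L^2(\Omega)$ and $u_0\notin L^2(\Omega)$. Hence $\gamma=\gamma'$. \qed

\subsection{Proof of Theorem \ref{th2}}
Let $\alpha,\tilde\alpha\to\infty$ with positive real parts, bounded imaginary parts, and $\tilde\alpha-\alpha\to a\in\R$. By Lemma \ref{lemF}(i) and the asymptotics of $J_0$, for bounded $r>0$ we have $\phi_{\alpha^2}(r)=O(|\alpha r|^{-1/2})$ and
\[
\pi\alpha r\,\phi_{\alpha^2}(r)\phi_{\tilde\alpha^2}(r)=\cos(ar)+\sin((\alpha+\tilde\alpha)r)+o(1),
\]
pointwise and boundedly. Let $U(r,x_3)$ be bounded and compactly supported. The Riemann--Lebesgue lemma gives
\begin{equation}\label{RL}
\frac\alpha2\int_{\R^3}U\,\phi_{\alpha^2}\phi_{\tilde\alpha^2}\,dx\longrightarrow\int_\R\int_0^\infty U(r,x_3)\cos(ar)\,dr\,dx_3 .
\end{equation}

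Apply \eqref{RL} with $\tilde\alpha=\alpha$ and with $U$ equal to $|V|$ restricted to a thin slab at the top of its support. Together with Lemma \ref{lemT}, this shows that
\[
\lim_{\xi\to+\infty}\frac{\ln\ts_z(\xi,\xi)}{2\xi}=\max\{x_3:\ x\in\operatorname{supp}V\}.
\]
The same holds for $V'$ and for the mirror image of $V$. So the number $c$ in \eqref{tt} is determined by the sign $\pm$, independently of $\lambda$. After moving $V$ by one element of $\mathcal G$, we thus have $\ts_z=\ts_z'$ for uncountably many $z$. By analyticity this holds for all non-real $z$.

Fix $\beta\in\R$ and $\theta\in(0,\pi)$. For $k\to+\infty$ take
\[
z=k^2+ik,\qquad\xi=ik\cos\theta,\qquad\eta=i\beta-ik\cos\theta .
\]
Then $\alpha=\sqrt{z+\xi^2}$ and $\tilde\alpha=\sqrt{z+\eta^2}$ are as above, with $a=\beta\cot\theta$. Also $\|R(z)\|\le1/k$, and $u_\xi,u_\eta$ are $O(k^{-1/2})$ in $L^2(\B)$. By \eqref{born} and \eqref{RL},
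\[
\frac{\varepsilon\alpha}2\,\ts_z(\xi,\eta)\longrightarrow\int_\R\int_0^\infty V(r,x_3)\cos(\beta r\cot\theta)\,e^{i\beta x_3}\,dr\,dx_3 .
\]
Hence the extensions of $V$ and $V'$ which are even in $r$ have the same Fourier transform. So $V=V'$. \qed

\section{Interpolation between the sheets}\label{s5}

In this section we prove Proposition \ref{propA}. We use standard facts on harmonic measure and the Riesz decomposition \cite{Ra}, and the Phragm\'en--Lindel\"of principle \cite{Le}. The harmonic measure of the arc of the unit upper half-disc, at the point $iy$, is $\frac4\pi\arctan y$.

Fix $n\ge1$ and $s_1,\dots,s_n\in(0,s]$. For $\Im k\ge\tau$ and $|\omega|\le4|k|$, put $F_l=F(k^2,s_l^2\omega^2)$ and
\[
G(k,\omega)=\sum_{\pi\in\mathfrak S_n}\Big(\tr\prod_{l=1}^nT(k^2)F_{\pi(l)}-\tr\prod_{l=1}^nT'(k^2)F_{\pi(l)}\Big).
\]
This function is holomorphic. By \eqref{Tnorm} and Lemma \ref{lemF}(ii),
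\begin{equation}\label{G1}
|G(k,\omega)|\le2\,n!\,\big(C_1|k|^3e^{L(\Im k+s|\Im\omega|)}\big)^n .
\end{equation}
Let $\tau_1=\tau+1$. We will improve \eqref{G1} to
\begin{equation}\label{G2}
|G(k,k)|\le2\,n!\,\big(C_2|k|^3e^{2Ls\Im k}\big)^n,\qquad\Im k\ge\tau_1 .
\end{equation}
The constants $C_1$ and $C_2$ do not depend on $n$, $s$ or the $s_l$.

This implies the proposition. Indeed, take $k=i\lambda$ and put $\varrho=2C_2\lambda^3e^{2Ls\lambda}$. By multilinearity, \eqref{G2} gives
\[
|\tr(TF)^n-\tr(T'F)^n|\le2\varrho^n\quad\text{for all }n\ge1 .
\]
So the Taylor series of $\log\big(\det(I-\zeta TF)/\det(I-\zeta T'F)\big)$ converges for $|\zeta|<1/\varrho$. The two determinants therefore have the same zeros in this disc.

By continuity, it suffices to prove \eqref{G2} for distinct $s_l$. We use a small parameter $\delta>0$, a large parameter $\rho\ge\rho_0(\delta)$, and a real $\omega\in[\rho/2,3\rho/2]$. Put $M=\lfloor\delta\rho\rfloor$. Constants $C,c$ may now depend on $n$ and the $s_l$, but not on $\delta$, $\rho$ or $\omega$. Powers of $\rho$ will be absorbed into $C^M$.

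Fix $\vartheta\in(0,1/10)$ so small that, for large $\rho$, the map $k\mapsto k^2$ sends the rectangle
\[
\mathcal R=\{k:\ |\Re k-\rho|<3\vartheta\rho,\ \tau<\Im k<3\vartheta\rho\}
\]
into $\mathcal S$. Let $\mathcal D\subset\mathcal R$ be the closed upper half-disc with centre $\rho+i\tau_1$ and radius $\vartheta\rho$. Let $\Gamma$ be its diameter.

\subsection{Recovering a derivative from finitely many sheets}
Define $\nu_l$ by $(2\nu_l+1)b=s_l^2\omega^2$. Write $\nu_l=j_l+\theta_l$ with $j_l\in\N$ and $0\le\theta_l<1$. For $k\in\mathcal R$ and complex $\nu$ with $|\nu-\nu_l|\le\rho$, put
\[
\Pi(k,\nu)=\frac b{4\pi\kappa(k,\alpha)}F(k^2,\alpha^2),\qquad\alpha=\sqrt{(2\nu+1)b},\qquad\kappa(k,\alpha)=-ik\sqrt{1-\alpha^2/k^2}.
\]
Here $\alpha=s_l\omega+O(1)$, $|\alpha|\le|k|/2$ and $|\kappa|\asymp\rho$. For integer $\nu=j$ this is the $j$-th term of \eqref{Pi}.

In this subsection $k\in\Gamma$. By \eqref{Tnorm} and Lemma \ref{lemF}(ii),(iii),
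\begin{equation}\label{small}
\|T\Pi(k,\nu)\|\le C/\rho,\qquad\|T\Pi(k,\nu)\|_1\le C\rho^2,
\end{equation}
and the same bounds hold for $T'$.

Consider the grid of integer points $\bm=(m_l,m_l')_{l=1}^n$ with $0\le m_l<M\le m'_l<2M$. To each of them associate
\[
J(\bm)=\bigcup_{l=1}^n\{j_l+i:\ m_l\le i<m'_l\},\qquad X_\bm(\zeta)=\sum_{l=1}^n\ \sum_{m_l\le i<m_l'}\zeta\,\Pi(k,j_l+\zeta i).
\]
The union is disjoint, since the $j_l$ are at mutual distance at least $c\rho^2$. Hence $X_\bm(1)=\Pi_{J(\bm)}(k^2)$.

For a small fixed $c_0>0$, the function $X_\bm$ is holomorphic in $|\zeta|\le c_0/\delta$. By \eqref{small}, $\|TX_\bm\|\le1/2$ and $\|T'X_\bm\|\le1/2$ there. Thus
\[
f(X)=-\sum_{q\ge1}\frac1q\big(\tr(TX)^q-\tr(T'X)^q\big)=\log\frac{\det(I-TX)}{\det(I-T'X)}
\]
is defined at $X=X_\bm(\zeta)$, and $|f(X_\bm(\zeta))|\le C\rho^3$. Put
\[
\widetilde G(k)=-\frac1n\prod_{l=1}^n\frac b{4\pi\kappa(k,s_l\omega)}\;G(k,\omega).
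\]
This is the $n$-th differential $d^nf(0)[\Pi(k,\nu_1),\dots,\Pi(k,\nu_n)]$.

\begin{lemma}\label{lemI}
There are numbers $c_\bm$, independent of $k$, such that $\sum_\bm|c_\bm|\le C^M$ and
\[
\Big|\widetilde G(k)-\sum_\bm c_\bm f\big(\Pi_{J(\bm)}(k^2)\big)\Big|\le(C\delta)^M,\qquad k\in\Gamma .
\]
\end{lemma}

\begin{proof}
Expand $\Pi(k,j_l+\nu)=\sum_r\Pi_{l,r}\nu^r$. Let $B_r$ be a polynomial of degree $r+1$ with $B_r(\mu+1)-B_r(\mu)=\mu^r$. Then
\begin{equation}\label{bern}
X_\bm(\zeta)=\sum_{l=1}^n\sum_{r\ge0}\zeta^{r+1}\big(B_r(m_l')-B_r(m_l)\big)\Pi_{l,r}.
\end{equation}
Hence the coefficient $f_d(\bm)$ of $\zeta^d$ in $f(X_\bm(\zeta))$ is a polynomial in $\bm$ of degree at most $d$. On polynomials $\psi(m,m')$ in $2n$ variables, define
\[
\mathcal L\psi=\int_{\theta_1}^{\theta_1+1}\!\!\cdots\int_{\theta_n}^{\theta_n+1}(\partial_{m_1'}\cdots\partial_{m'_n}\psi)(\mu,\mu)\,d\mu .
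\]
Each block in \eqref{bern} vanishes when $m_l=m'_l$. So $\mathcal L$ retains only the terms of $f$ which contain each block exactly once. Since $\int_\theta^{\theta+1}\frac{d}{d\mu}B_r\,d\mu=\theta^r$, we obtain
\[
\sum_d\zeta^d\mathcal Lf_d=d^nf(0)\big[\zeta\Pi(k,j_1+\zeta\theta_1),\dots,\zeta\Pi(k,j_n+\zeta\theta_n)\big]=:\Psi(\zeta).
\]
The function $\Psi$ is holomorphic and bounded by $C^M$ in $|\zeta|\le c_0/\delta$, and $\Psi(1)=\widetilde G(k)$.

Lagrange interpolation on the grid gives $\mathcal L\psi=\sum c_\bm\psi(\bm)$ for all $\psi$ of degree less than $M$. The Lagrange basis polynomials of $M$ consecutive integers in $[0,2M]$ are bounded on the disc $|\mu|\le3$ by
\[
\frac{(2M+3)^{M-1}\,2^{M-1}}{(M-1)!}\le C^M .
\]
By Cauchy's estimate, $\sum|c_\bm|\le C^M$.

Thus $\Psi(\zeta)-\sum c_\bm f(X_\bm(\zeta))$ vanishes to order $M$ at $\zeta=0$, and it is bounded by $C^M$ in $|\zeta|\le c_0/\delta$. The Schwarz lemma at $\zeta=1$ finishes the proof.
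\end{proof}

\subsection{Use of the resonances}

\begin{lemma}\label{lemH}
For $J=J(\bm)$, the function $f(\Pi_J(k^2))$ extends from $\Gamma$ to a holomorphic function $h_J$ on $\mathcal R$, and $|h_J|\le C\rho^6$ on $\mathcal D$.
\end{lemma}

\begin{proof}
By Proposition \ref{propD} and the hypothesis, $D_J(k^2)/D_J'(k^2)$ is holomorphic and has no zeros in $\mathcal R$. Let $h_J$ be the logarithm of this quotient which equals $f(\Pi_J)$ on $\Gamma$.

Truncate the Taylor series in $x$ of the kernel of $\Pi_J$ at degree $q$. By Lemma \ref{lemF}(iv), this approximates $\Pi_J$ within $e^{C\rho}2^{-q}$ by an operator of rank at most $(q+1)^3$. So the $i$-th singular value of $T\Pi_J$ is at most $\exp(C\rho-ci^{1/3})$. Weyl's inequality gives $\ln|D_J|\le N$ on $\mathcal R$, with $N=C\rho^4$. On $\Gamma$ we also have $\ln|D_J|\ge-N$, by \eqref{small} and the bound $\|T\Pi_J\|\le1/2$. The same holds for $D_J'$.

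By the Riesz decomposition in $\mathcal R$, $N-\ln|D_J|$ is the sum of the Green potential of the zeros of $D_J$ and a harmonic function $v\ge0$. On $\Gamma$ we have $v\le2N$. The Green potential is the same for $D_J'$. Therefore $\Re h_J=v'-v$.

For $k\in\mathcal D$, the open disc with centre $k$ and radius $\Im k-\tau\ge1$ lies in $\mathcal R$. It contains the point $\Re k+i\tau_1\in\Gamma$, at distance $1$ from its boundary. Harnack's inequality gives $v(k)\le C\rho N$ and $|\nabla v(k)|\le C\rho N$, and likewise for $v'$. Hence $|\partial_kh_J|\le C\rho^5$ on $\mathcal D$. Integrating vertically from $\Gamma$ proves the bound.
\end{proof}

\subsection{Proof of (\ref{G2})}
Let $E=\widetilde G-\sum c_\bm h_{J(\bm)}$. By \eqref{G1} and Lemma \ref{lemH}, $|E(k)e^{inLk}|\le C^M$ on $\mathcal D$. By Lemma \ref{lemI}, the same function is bounded by $(C\delta)^M$ on $\Gamma$. Put
\[
\sigma=\frac{\delta\ln(1/\delta)}{3nL},\qquad y=\sigma\rho,\qquad k_*=\rho+i(\tau_1+y).
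\]
For small $\delta$ we have $\sigma\le\vartheta/2$. The harmonic measure of $\Gamma$ in $\mathcal D$ at $k_*$ is then at least $1/3$. The two-constants theorem gives
\[
|E(k_*)|\le C^M\delta^{M/3}e^{nLy}\le C^M\delta^{-1/3}.
\]
Using Lemma \ref{lemH} again, we obtain for $\rho\ge\rho_0(\delta)$
\begin{equation}\label{real}
|G(k_*,\omega)|\le C^M\le e^{\epsilon y},\qquad\omega\in[\rho/2,3\rho/2].
\end{equation}
Here $\epsilon=C/\ln(1/\delta)$. Both $\epsilon$ and $\sigma$ tend to $0$ with $\delta$.

Next consider $\omega\mapsto G(k_*,\omega)e^{inLs\omega}$ on the upper half-disc with centre $\rho$ and radius $\rho/2$. For large $\rho$ it is bounded by $e^{2nLy}$, by \eqref{G1}. On the diameter it is bounded by $e^{\epsilon y}$, by \eqref{real}. At $\omega=k_*$ the arc has harmonic measure $O(\sigma)$. Hence
\[
|G(k_*,k_*)|\le C\exp\big((nLs+\epsilon+C\sigma)y\big).
\]
Fix $\delta$ so small that $\epsilon+C\sigma\le nLs$. As $\rho$ varies, $k_*$ runs along a ray of slope $\sigma$ issuing from $i\tau_1$. The function
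\[
k^{-3n}\,G(k,k)\,e^{2inLsk}
\]
is thus bounded on this ray. By \eqref{G1}, it is of exponential type in $\Im k\ge\tau_1$, and it is bounded by $2\,n!\,(C_1e^{2L\tau_1})^n$ on the line $\Im k=\tau_1$.

The ray cuts the half-plane into two sectors of opening less than $\pi$. By the Phragm\'en--Lindel\"of principle, the function is bounded in both. It is therefore bounded in the half-plane by its supremum on the line. This is \eqref{G2}, with $C_2=C_1e^{2L\tau_1}$, and Proposition \ref{propA} is proved. \qed

\section{Recovery of an inner product from determinants}\label{s6}

In this section we prove Proposition \ref{propB}. For non-zero vectors put
\[
c(u,v)=\frac{(u,v)^2}{(u,u)(v,v)} .
\]

\begin{lemma}\label{lemG}
Let $a,\tilde a$ be linearly independent vectors in a real inner product space. Let $Av=(v,\tilde a)a+(v,a)\tilde a$, and let $e\ne0$. Then the functions
\[
\det(I-tA)\qquad\text{and}\qquad\frac{(e,(I-tA)^{-1}e)}{(e,e)}
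\]
determine the unordered pair $\{c(e,a),c(e,\tilde a)\}$.
\end{lemma}

\begin{proof}
Normalize $\|e\|=1$. The first function gives $(a,\tilde a)$ and $\|a\|\|\tilde a\|$. The second gives
\begin{align*}
(e,Ae)&=2(e,a)(e,\tilde a),\\
\|Ae\|^2&=\|a\|^2\|\tilde a\|^2\big(c(e,a)+c(e,\tilde a)\big)+(a,\tilde a)(e,Ae).
\end{align*}
So both the product and the sum of $c(e,a)$ and $c(e,\tilde a)$ are known.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
\emph{Step 1.} The set $\mathcal O=\{(\eta,t):\ \eta>0,\ I-tA_\eta>0\}$ is open and connected. It is the same for both inner products, since $A_\eta$ and $A_\eta'$ have the same eigenvalues. For $(\eta,t)\in\mathcal O$ define a new inner product
\[
(u,v)_{\eta,t}=(u,(I-tA_\eta)^{-1}v).
\]
Define $(u,v)'_{\eta,t}$ in the same way, and let $c_{\eta,t}$ and $c'_{\eta,t}$ be the corresponding versions of $c$.

The operators \eqref{Axi} for the new inner product are $\widehat A_\xi=A_\xi(I-tA_\eta)^{-1}$. Since $\widehat A_0$ has rank one,
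\[
\frac{\det(I-t_1A_0-t_2A_\xi-tA_\eta)}{\det(I-tA_\eta)}
=\det(I-t_2\widehat A_\xi)\Big(1-2t_1\big(u_0,(I-t_2\widehat A_\xi)^{-1}u_0\big)_{\eta,t}\Big).
\]
By hypothesis the left side is the same for both inner products. Taking $t_2=0$ gives $(u_0,u_0)_{\eta,t}=(u_0,u_0)'_{\eta,t}$. Lemma \ref{lemG} then gives
\[
c'_{\eta,t}(u_0,u_\xi)\in\{c_{\eta,t}(u_0,u_\xi),\ c_{\eta,t}(u_0,u_{-\xi})\}.
\]
These functions are real-analytic on the connected set $\R\times\mathcal O$. So one of the two alternatives holds identically.

Composing the first inner product with $u_\xi\mapsto u_{-\xi}$ preserves the hypothesis and exchanges the alternatives. This accounts for the sign $\pm$, and we may assume that the first alternative holds. Thus
\begin{equation}\label{sq}
\frac{(u_\xi,u_\xi)'_{\eta,t}}{(u_\xi,u_\xi)_{\eta,t}}=\left(\frac{(u_0,u_\xi)'_{\eta,t}}{(u_0,u_\xi)_{\eta,t}}\right)^2
\end{equation}
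wherever the denominator on the right is not zero.

\emph{Step 2.} Fix $\eta>0$ and $\xi\ne\pm\eta$ with $(u_0,u_\xi)\ne0$. Such pairs form a non-empty open set. Both sides of \eqref{sq} are rational functions of $t$. By Cramer's rule,
\begin{equation}\label{cr}
\frac{(u_\xi,u_\xi)_{\eta,t}}{(u_\xi,u_\xi)}=\frac{q(t)}{\det(I-tA_\eta)},
\end{equation}
where $q(t)=\det(I-t\widetilde A)$ and $\widetilde A$ is the compression of $A_\eta$ to $u_\xi^\perp$.

The operator $\widetilde A$ has the form considered in Lemma \ref{lemG}, with $a,\tilde a$ the projections of $u_{\pm\eta}$ onto $u_\xi^\perp$. These projections are linearly independent. Hence $q$ is a quadratic polynomial with two simple roots, and so is its counterpart $q'$.

By \eqref{sq}, all zeros and poles of $q'/q$ have even order. Since the roots are simple, there are none. As $q(0)=q'(0)=1$, we get $q=q'$.

\emph{Step 3.} By \eqref{cr}, Lemma \ref{lemG} now applies with $e=u_\xi$ and $A=A_\eta$. It gives
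\[
c'(u_\xi,u_\eta)\in\{c(u_\xi,u_\eta),\ c(u_\xi,u_{-\eta})\}
\]
on an open set of pairs $(\xi,\eta)$. By analyticity, one alternative holds on all of $\R^2$. The second fails at $\xi=\eta\ne0$, where it would read $1=c(u_\xi,u_{-\xi})$. So the first holds.

With $g(\xi)=\|u_\xi\|'/\|u_\xi\|$, this says that the analytic functions $(u_\xi,u_\eta)'$ and $g(\xi)g(\eta)(u_\xi,u_\eta)$ have the same square. They agree and are positive on the diagonal, so they are equal. Finally, $g(\xi)g(-\xi)=1$ because $A_\xi$ and $A'_\xi$ have the same eigenvalues.
\end{proof}

\section{Appendix}

We prove Lemma \ref{lemF}.

\textbf{(i)} Write $\phi_\Lambda(r)=\sum a_lr^{2l}$. Then $a_0=1$ and $4l^2a_l=-\Lambda a_{l-1}+\frac{b^2}4a_{l-2}$, with $a_{-1}=0$. Hence $\phi_\Lambda\ge1$ for $\Lambda\le0$, and
\begin{equation}\label{maj}
|\phi_\Lambda(r)|\le\phi_{-|\Lambda|}(|r|),\qquad r,\Lambda\in\C .
\end{equation}
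Suppose that $y''+y'/r+\alpha^2y=h$, where primes now denote derivatives in $r$. Put $e=(|y'|^2+|\alpha y|^2)^{1/2}$. Since $\big||\alpha|^2-\alpha^2\big|=2|\alpha||\Im\alpha|$, we have
\[
e'\le|\Im\alpha|\,e+|h| .
\]
Take $y=\phi_{\alpha^2}$ and $h=\frac14b^2r^2\phi_{\alpha^2}$. Gronwall's lemma gives $|\phi_{\alpha^2}(r)|\le Ce^{r|\Im\alpha|}$. Now take $y=\phi_{\alpha^2}-J_0(\alpha\,\cdot)$, with the same $h$ and with zero initial data. This gives $|\alpha y|\le Ce^{r|\Im\alpha|}$.

\textbf{(ii)} The function $\kappa(k,\alpha)=-ik\sqrt{1-\alpha^2/k^2}$ is smooth and homogeneous of degree one in $|\alpha|<|k|$. It is purely imaginary for real $(k,\alpha)$. Hence
\[
|\Re\kappa|\le C(|\Im k|+|\Im\alpha|)\quad\text{for }|\alpha|\le|k|/2 .
\]
Together with (i), this bounds the kernel of $F$ on $2\B\times\B$ by $Ce^{L(\Im k+|\Im\alpha|)}$. The kernel solves $(P-k^2)F=0$ in $x$. By interior elliptic estimates, $F$ is Hilbert--Schmidt from $L^2(\B)$ to $H^2(\B)$, with norm at most $C|k|^2e^{L(\Im k+|\Im\alpha|)}$. The embedding $H^2(\B)\subset L^2(\B)$ is Hilbert--Schmidt, and (ii) follows.

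\textbf{(iii)} The factor $\cosh\kappa(x_3-y_3)$ is bounded, so it suffices to estimate the operator with kernel $\Phi_{\alpha^2}$ on a disc. Expanding the phase factor in a power series writes it as an absolutely convergent sum of products of bounded functions of $x_\perp$ and of $y_\perp$. We may therefore drop it. By (i), we may replace $\phi_{\alpha^2}$ by $J_0(\alpha\,\cdot)$, with an error $O(1/|\alpha|)$.

It remains to bound convolution by $\psi(x_\perp)J_0(\alpha|x_\perp|)$, where $\psi\in C_c^\infty(\R^2)$ is a cut-off. The Fourier transform of this function at $v\in\R^2$ is
\[
\frac1{2\pi}\int_{\mathbb S^1}\widehat\psi(v-\alpha\theta)\,d\theta .
\]
For bounded $\Im\alpha$, the integrand decays rapidly in $|v-\theta\Re\alpha|$. So the integral is $O(1/|\alpha|)$, uniformly in $v$.

\textbf{(iv)} The function $\phi_\Lambda$ is entire in $r^2$, so the kernel is entire in $x$. The bound follows from \eqref{maj} and (i). \qed

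\end{document}
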